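\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Gz}{\mathring G}
\newcommand{\Wy}{\mathcal W}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Sharp pinching for minimal Legendrian submanifolds]
{A short proof of the sharp pinching theorem for closed minimal Legendrian submanifolds}
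\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53C40, 53C42}
\keywords{Minimal Legendrian submanifold, first gap, Simons identity,
Weyl tensor, Calabi torus}

\begin{document}
\begin{abstract}
Let $M^n$, $n\ge3$, be a closed connected minimal Legendrian submanifold of
$\Sph^{2n+1}$ whose second fundamental form satisfies
$|B|^2\le(n-1)(n+2)/n$. Luo, Sun and Yin recently proved that $M$ is totally
geodesic or covers the Calabi torus. We give a short, self-contained proof of
this theorem. The algebraic estimate on which it rests follows from three
applications of the Cauchy--Schwarz inequality, in all dimensions at once and
without any analysis of eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

How small can the second fundamental form $B$ of a closed minimal submanifold
$M^n\subset\Sph^{n+p}$ be if it does not vanish identically? Simons
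\cite{Simons} showed that $\max|B|^2\ge n/(2-1/p)$, and the submanifolds
attaining this value were found by Chern, do Carmo and Kobayashi \cite{CDK}.
For $p\ge2$, the lower bound $2n/3$ is due to Li and Li \cite{LiLi} and to Chen
and Xu \cite{ChenXu}. In a recent preprint, Ge, Jia and Li \cite{GeJiaLi}
obtain the optimal bound $n$ for $n\ge3$, using sum-of-squares certificates
found by semidefinite programming.

For Legendrian submanifolds the gap is larger. Let $J$ denote multiplication by
$i$ in $\C^{n+1}$. An immersion $F:M^n\to\Sph^{2n+1}\subset\C^{n+1}$ is called
Legendrian when $JF$ is everywhere normal to it. The basic minimal example,
after the real sphere $\Sph^n\subset\R^{n+1}$, is the Calabi torus
\begin{equation}\label{eq:model}
 F_0(\theta,x)=\left(\frac{e^{in\theta}}{\sqrt{n+1}},\
 \sqrt{\frac n{n+1}}\,e^{-i\theta}x\right),\qquad
 (\theta,x)\in(\R/2\pi\mathbb Z)\times\Sph^{n-1},
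\end{equation}
on which $|B|^2$ takes the constant value
\[
 c_n=\frac{(n-1)(n+2)}n=n+1-\frac2n.
\]

Yamaguchi, Kon and Miyahara \cite{YKM} proved that $c_2=2$ is the first gap for
minimal Legendrian surfaces. For $n\ge3$, Luo and Sun \cite{LuoSun} showed that
$|B|^2\le2(n+1)/3$ forces $B=0$, and they conjectured that the Calabi torus is
the only non-totally-geodesic closed example with $|B|^2\le c_n$.
Characterizations of the Calabi torus by pinching conditions that involve a
second invariant of $B$ were given by Luo, Sun and Yin \cite{LSY22} and by Wu
and Yang \cite{WuYang}. The conjecture was then settled by Luo, Sun and Yin
\cite{LSY26}, whose theorem reads as follows.

\begin{theorem}[\cite{LSY26}]\label{thm:main}
Let $n\ge3$, let $M^n$ be closed and connected, and let
$F:M\to\Sph^{2n+1}$ be a minimal Legendrian immersion with $|B|^2\le c_n$.
After a unitary transformation, $F$ is either a diffeomorphism onto the totally
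geodesic sphere $\Sph^n$ or a finite covering of the image of $F_0$. This image
is embedded: $F_0$ is an embedding if $n$ is odd, and descends to an embedding
of the quotient by $(\theta,x)\sim(\theta+\pi,-x)$ if $n$ is even.
\end{theorem}

The proof in \cite{LSY26} adapts a method of Hu, Sun and Yin \cite{HuSunYin}.
It adds a weighted Simons identity to an integral identity for the Ricci
tensor, which leads to an inequality of degree six for trace-free symmetric
cubics. Most of that paper is devoted to this inequality. The range of the
largest eigenvalue of a Gram tensor is cut into three intervals, several low
dimensions are handled separately, and the estimates involve interpolation of
rational functions, Bernstein coefficients and a spectral gap on the space of
cubics.

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:main}. We start from the same two integral identities, and we
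also borrow from \cite{LSY26} the four-tensor $K$ of
Lemma~\ref{lem:trace}. There are two new ingredients. The first is a
derivative estimate, Lemma~\ref{lem:derivative}, which allows the identities to
be combined in the ratio $1:3$ in every dimension. The second is a family of
Weyl tensors, quadratic in $B$ and vanishing on the Calabi torus, which
controls the commutator term (Lemma~\ref{lem:Z}). With these, the inequality of
degree six follows from three Cauchy--Schwarz estimates and one linear relation
between quartic invariants. No result of \cite{LSY26} is assumed.

In Section~\ref{sec:integral} we derive the integral inequality and formulate
the algebraic estimate. Section~\ref{sec:algebraic} contains the proof of that
estimate, and Section~\ref{sec:rigidity} the proof of Theorem~\ref{thm:main}.

\section{The cubic tensor and the integral inequality}\label{sec:integral}

In this section we fix notation, recall the two integral identities, and show
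that their derivative terms combine with a favourable sign. What remains is a
pointwise inequality, stated as Proposition~\ref{prop:sextic}.

Let $F:M^n\to\Sph^{2n+1}$ be minimal Legendrian, with $M$ closed and induced
metric $g$. Components refer to an orthonormal frame $e_1,\dots,e_n$, repeated
indices are summed, and norms of tensors are sums over all ordered indices. It
is standard that $F,e_1,\dots,e_n$ is a unitary basis of $\C^{n+1}$, that $B$
takes values in $J(TM)$, and that
\[
 \sigma_{ijk}=\langle B(e_i,e_j),Je_k\rangle
\]
is symmetric and trace-free. By the Codazzi equation, $\nabla\sigma$ is
symmetric in all four indices and trace-free. Let $A_i$ be the matrix
$(\sigma_{ijk})_{j,k}$. With $R_{ijij}$ denoting sectional curvature, the Gauss
equation is
\begin{equation}\label{eq:gauss}
 R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+[A_i,A_j]_{kl}.
\end{equation}

To any trace-free symmetric cubic $\sigma$ on $\R^n$ we attach
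\begin{gather*}
 S=|\sigma|^2,\qquad G=\sum_aA_a^2=(\langle A_i,A_j\rangle)_{i,j},\qquad
 \Gz=G-\frac Sng,\qquad q=|\Gz|^2=|G|^2-\frac{S^2}n,\\
 Q=|G|^2+\sum_{a,b}|[A_a,A_b]|^2,\qquad V_a=\langle A_a,G\rangle,\qquad
 N=|V|^2+\frac12\sum_a|[G,A_a]|^2.
\end{gather*}
On $M$ we have $S=|B|^2$ and $\Ric=(n-1)g-G$. A \emph{Calabi cubic} is a cubic
of the form
\begin{equation}\label{eq:calabi}
 \sigma(x,x,x)=\frac1{\sqrt n}\bigl((n+2)\langle e,x\rangle^3
 -3\langle e,x\rangle|x|^2\bigr),\qquad |e|=1.
\end{equation}
If $e=e_1$ and Greek indices run from $2$ to $n$, its nonzero components are,
up to symmetry, $\sigma_{111}=(n-1)/\sqrt n$ and
$\sigma_{1\beta\beta}=-1/\sqrt n$. Thus $G=\diag(n-1,2/n,\dots,2/n)$,
$|[A_1,A_\beta]|^2=2$, and $|[A_\beta,A_\gamma]|^2=2/n^2$ for
$\beta\ne\gamma$. For a Calabi cubic, therefore,
\begin{equation}\label{eq:values}
 S=c_n,\qquad q=\frac{(n-1)(n+1)^2(n-2)^2}{n^3},\qquad Q=(n+1)c_n.
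\end{equation}

Commuting derivatives in $\Delta\sigma_{ijk}=\nabla_l\nabla_i\sigma_{ljk}$
gives
$\langle\sigma,\Delta\sigma\rangle=\langle\Ric,G\rangle-R_{ijkl}[A_i,A_j]_{kl}$.
Since $[A_i,A_j]_{ij}=-S$, equation \eqref{eq:gauss} turns this into the
classical Simons identity (see \cite{ChenOgiue})
\begin{equation}\label{eq:simons}
 \tfrac12\Delta S=|\nabla\sigma|^2+(n+1)S-Q.
\end{equation}
Its integral against $S$ is
\begin{equation}\label{eq:first}
 \int_M\Bigl\{S|\nabla\sigma|^2+\tfrac12|\nabla S|^2+(n+1)S^2-SQ\Bigr\}=0.
\end{equation}

For the second identity, let $g_i$ be the eigenvalues of $G$. Integration by
parts and the Ricci identity give
\[
 \int_M\bigl\{|\diver G|^2-\nabla_iG_{jk}\nabla_jG_{ik}\bigr\}
 =\int_MG_{ik}(\nabla_j\nabla_i-\nabla_i\nabla_j)G_{jk}
 =\int_M\sum_{i<j}R_{ijij}(g_i-g_j)^2,
\]
where the last integrand is written in an eigenframe of $G$. By
\eqref{eq:gauss} and $\tr A_a=0$, that integrand equals
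\[
 \sum_{i<j}(g_i-g_j)^2\Bigl(1+\sum_a(\sigma_{iia}\sigma_{jja}-\sigma_{ija}^2)\Bigr)
 =nq-|V|^2-\frac12\sum_a|[G,A_a]|^2.
\]
The contracted Bianchi identity says that $\diver G=\frac12\nabla S$. Hence
\begin{equation}\label{eq:second}
 \int_M\Bigl\{\nabla_iG_{jk}\nabla_jG_{ik}-\tfrac14|\nabla S|^2+nq-N\Bigr\}=0.
\end{equation}
Formulas \eqref{eq:first} and \eqref{eq:second} are (2.2) and (2.5) of
\cite{LSY26}.

\begin{lemma}\label{lem:derivative}
At every point,
$3\nabla_iG_{jk}\nabla_jG_{ik}+S|\nabla\sigma|^2\ge\frac14|\nabla S|^2$.
\end{lemma}

\begin{proof}
All terms vanish where $S=0$, so assume $S>0$. Put
$C_{ijk}=\nabla_iG_{jk}-\nabla_jG_{ik}$. We first separate the symmetric part
of $\nabla G$, much as in \cite[Lemma~3.2]{HuSunYin}:
\[
 3\nabla_iG_{jk}\nabla_jG_{ik}+\tfrac12|C|^2
 =\frac13\sum_{i,j,k}(\nabla_iG_{jk}+\nabla_jG_{ki}+\nabla_kG_{ij})^2\ge0.
\]
It is now enough to prove that
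$\frac12|C|^2\le S|\nabla\sigma|^2-\frac14|\nabla S|^2$.

Fix $k$, and write $T=\nabla_k\sigma$ and $\omega_{ij}=C_{ijk}$. The symmetry
of $\nabla\sigma$ gives
$\omega_{ij}=\sigma_{jab}T_{iab}-\sigma_{iab}T_{jab}$. The tensor
$U_{iab}=\omega_{ij}\sigma_{jab}$ satisfies
\[
 \langle U,T\rangle=\tfrac12|\omega|^2,\qquad
 \langle U,\sigma\rangle=\omega_{ij}G_{ij}=0,\qquad
 |U|^2\le\tfrac12|\omega|^2S,
\]
the last because a skew matrix $\omega$ has operator norm at most
$|\omega|/\sqrt2$. Pairing $U$ with the component of $T$ orthogonal to $\sigma$
yields
\[
 \tfrac12|\omega|^2\le S|T|^2-\langle\sigma,T\rangle^2
 =S|\nabla_k\sigma|^2-\tfrac14(\nabla_kS)^2.
\]
Summing over $k$ finishes the proof.
\end{proof}

Add three times \eqref{eq:second} to \eqref{eq:first}. By
Lemma~\ref{lem:derivative} the derivative terms have a nonnegative sum, so
\begin{equation}\label{eq:integral}
 \int_M\bigl\{3nq+(n+1)S^2-3N-SQ\bigr\}\le0.
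\end{equation}
The terms of degree six are bounded by the next proposition, which is proved in
Section~\ref{sec:algebraic}.

\begin{proposition}\label{prop:sextic}
For every trace-free symmetric cubic $\sigma$ on $\R^n$, $n\ge3$,
\[
 \Phi:=\frac S{c_n}\bigl(3nq+(n+1)S^2\bigr)-3N-SQ\ge0.
\]
If $\Phi=0$ and $\sigma\ne0$, then $\sigma$ is a positive multiple of a Calabi
cubic.
\end{proposition}

\section{The algebraic estimate}\label{sec:algebraic}

We split the commutators $[G,A_l]$ into a trace part, determined by $V$, and a
trace-free part $\Xi$. Two Cauchy--Schwarz estimates bound $V$, and a third
bounds $\Xi$.

Since $[G,A_j]_{ij}=-V_i$, the tensor
\[
 \Xi_{ijl}=[G,A_l]_{ij}+\frac{V_i\delta_{jl}-V_j\delta_{il}}{n-1}
\]
is trace-free, and $N=\frac n{n-1}|V|^2+\frac12|\Xi|^2$. Consequently,
\begin{equation}\label{eq:split}
 \Phi=D+SP-\tfrac32|\Xi|^2,
\end{equation}
where
\[
 D=\frac{3n}{n-1}\Bigl(\frac n{n+2}Sq-|V|^2\Bigr),\qquad
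 P=\frac{n+1}{c_n}S^2-Q.
\]
We shall estimate $D$ and $\Xi$ in terms of the two quartic invariants
\begin{align}
 u&=Q-\frac{n+2}{n+1}\,q-\frac{4(n+1)}{n(n+2)}\,S^2,\label{eq:u}\\
 z&=Q-\frac{(n+2)(n^2-5)}{(n+1)(n-2)}\,q
      +\frac{(n+1)(n^2-5n+5)}{n(n-1)}\,S^2.\label{eq:z}
\end{align}

\subsection{The trace part}

The following lemma is the algebraic form of the refined Kato inequality for
trace-free Codazzi tensors (see \cite{CGH} and \cite[Lemma~5.17]{Fox}). We
include a proof because the equality case is needed.

\begin{lemma}\label{lem:kato}
Let $U$ be a trace-free symmetric $m$-tensor on $\R^n$, with $m\ge2$ and
$n\ge3$, and let $e$ be a unit vector. Then
\[
 |U(e,\cdot,\dots,\cdot)|^2\le\frac{n+m-3}{n+2m-4}\,|U|^2.
\]
If $m=3$ and equality holds, then $U$ is a multiple of the cubic
\eqref{eq:calabi}.
\end{lemma}

\begin{proof}
Take $e_1=e$, and write $U_i$ and $U_{ij}$ for the tensors obtained by
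inserting $e_i$, respectively $e_i$ and $e_j$, into $U$. Let $L_{ij}U$ be the
derivative of $U$ under rotation of the $(e_i,e_j)$-plane. It is a sum of $m$
terms, one for each slot, and for fixed $i\ne j$ we find
\[
 |L_{ij}U|^2=m\bigl(|U_i|^2+|U_j|^2\bigr)
 +2m(m-1)\bigl(|U_{ij}|^2-\langle U_{ii},U_{jj}\rangle\bigr).
\]
As $U$ is trace-free, for fixed $i$ this gives
$\sum_{j\ne i}|L_{ij}U|^2=m\bigl(|U|^2+(n+2m-4)|U_i|^2\bigr)$. Hence
$\sum_{i<j}|L_{ij}U|^2=m(n+m-2)|U|^2$. Removing the terms with $i=1$ leaves
\[
 0\le\sum_{1<i<j}|L_{ij}U|^2=m\bigl((n+m-3)|U|^2-(n+2m-4)|U_1|^2\bigr).
\]
In the case of equality, $U$ is invariant under the rotations that fix $e$. If
$m=3$, then $U(x,x,x)$ is a harmonic linear combination of $x_1^3$ and
$x_1|x|^2$, and so it is proportional to \eqref{eq:calabi}.
\end{proof}

\begin{lemma}\label{lem:trace}
We have
\[
 D\ge0\qquad\text{and}\qquad D\ge\lambda Su,\quad\text{where }
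 \lambda=\frac{n(n+1)(n+4)}{(n-1)(n+2)^2}.
\]
If $D=0$ and $q>0$, then $\sigma$ is a positive multiple of a Calabi cubic.
\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $V=|V|e$. By Lemma~\ref{lem:kato} with $m=3$,
\[
 |V|^2=\langle\sigma(e,\cdot,\cdot),\Gz\rangle^2
 \le|\sigma(e,\cdot,\cdot)|^2q\le\frac n{n+2}Sq.
\]
This proves $D\ge0$. It also proves the last assertion, since replacing $e$ by
$-e$ changes the sign of \eqref{eq:calabi}.

For the second inequality we use, as in \cite[Section~3.1]{LSY26}, the tensor
\[
 \mathcal A_{ijkl}=\tfrac13(\sigma_{ija}\sigma_{kla}+\sigma_{ika}\sigma_{jla}
 +\sigma_{ila}\sigma_{jka}).
\]
Its trace is $\frac23G$. Because
$\sum_{a,b}|[A_a,A_b]|^2=2|G|^2-2\sum_{a,b}\tr(A_aA_bA_aA_b)$, its norm is
given by
\[
 3|\mathcal A|^2=|G|^2+2\sum_{a,b}\tr(A_aA_bA_aA_b)=4|G|^2-Q.
\]
Let $\Sym$ denote the average over all permutations of the indices. The traces
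of $\Sym(g\otimes G)$ and $\Sym(g\otimes g)$ are $\frac16((n+4)G+Sg)$ and
$\frac13(n+2)g$. The trace-free part of $\mathcal A$ is therefore
\[
 K=\mathcal A-\frac4{n+4}\Sym(g\otimes G)
 +\frac{2S}{(n+2)(n+4)}\Sym(g\otimes g).
\]
Contracting $K$ with $\mathcal A$ and with $\sigma$, we obtain
\begin{gather*}
 3|K|^2=4|G|^2-Q-\frac{8|G|^2}{n+4}+\frac{4S^2}{(n+2)(n+4)}
 =\frac{4(n+2)}{n+4}\,q+\frac{4(n+1)}{n(n+2)}\,S^2-Q,\\
 K_{iabc}\sigma_{abc}=V_i-\frac2{n+4}V_i=\frac{n+2}{n+4}V_i.
\end{gather*}
Now Lemma~\ref{lem:kato} with $m=4$ gives
\[
 \Bigl(\frac{n+2}{n+4}\Bigr)^2|V|^2=\langle K(e,\cdot,\cdot,\cdot),\sigma\rangle^2
 \le\frac{n+1}{n+4}\,S|K|^2,
\]
and hence
\[
 D\ge\lambda S\Bigl(\frac{3n(n+2)}{(n+1)(n+4)}\,q-3|K|^2\Bigr)=\lambda Su.
 \qedhere
\]
\end{proof}

\subsection{The trace-free part}

We use the standard decomposition of algebraic curvature tensors
\cite[Section~1.G]{Besse}. The Kulkarni--Nomizu product of two symmetric
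matrices is
\[
 (X\wedge Y)_{ijkl}=X_{ik}Y_{jl}+X_{jl}Y_{ik}-X_{il}Y_{jk}-X_{jk}Y_{il}.
\]
It has squared norm $4\bigl(|X|^2|Y|^2+\langle X,Y\rangle^2-2\tr(X^2Y^2)\bigr)$
and Ricci contraction $(\tr X)Y+(\tr Y)X-XY-YX$. If $R$ is an algebraic
curvature tensor with Ricci contraction $\rho_{jl}=R_{ijil}$ and $s=\tr\rho$,
its Weyl part satisfies
\begin{align}
 \Wy(R)&=R-\frac{\rho\wedge g}{n-2}+\frac{s\,g\wedge g}{2(n-1)(n-2)},
 \label{eq:weyl}\\
 |\Wy(R)|^2&=|R|^2-\frac{4|\rho|^2}{n-2}+\frac{2s^2}{(n-1)(n-2)}.
 \label{eq:weylnorm}
\end{align}
The Ricci contraction of $\Wy(R)$ is zero, $\Wy(X\wedge g)=0$ for every $X$,
and $\Wy=0$ when $n=3$.

\begin{lemma}\label{lem:weyl}
If $W=\Wy(R)$ and $v\in\R^n$, then
$|W(\cdot,\cdot,v,\cdot)|^2\le\frac{n-3}{2(n-2)}|W|^2|v|^2$.
\end{lemma}

\begin{proof}
We may assume that $n\ge4$ and $v=e_1$. Put $a=\sum W_{1\beta1\gamma}^2$ and
$b=\sum W_{\beta\gamma1\delta}^2$, and let $W'$ be the restriction of $W$ to
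$e_1^\perp$. The left-hand side is $2a+b$, while $|W|^2=4a+4b+|W'|^2$. The
Ricci contraction of $W'$ is the trace-free matrix $-W_{1\beta1\gamma}$, so
\eqref{eq:weylnorm} in dimension $n-1$ gives $|W'|^2\ge4a/(n-3)$. Thus
\[
 |W|^2\ge\frac{4(n-2)}{n-3}\,a+4b\ge\frac{2(n-2)}{n-3}(2a+b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Z}
We have $z\ge0$ and $\frac32|\Xi|^2\le Sz/(n+1)$.
\end{lemma}

\begin{proof}
Let $E_{bc}=\frac12(e_b\otimes e_c+e_c\otimes e_b)$, and define
\[
 Z^{bc}=\Wy\bigl(A_b\wedge A_c+\kappa\,\Gz\wedge E_{bc}\bigr),\qquad
 \kappa=\frac2{(n+1)(n-2)},\qquad |Z|^2=\sum_{b,c}|Z^{bc}|^2.
\]
We show that $z$ is a multiple of $|Z|^2$ and that $\Xi$ is a multiple of a
contraction of $Z$ with $\sigma$.

\smallskip
\emph{Step 1: $Z=0$ for a Calabi cubic.}
For $x\in\R^n$ put $A_x=x_bA_b$ and $y=\frac{n+2}2\langle e,x\rangle e-x$. Up
to multiples of $g$, which $\Wy$ does not see, $A_x$ equals
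$(e\otimes y+y\otimes e)/\sqrt n$ and $\Gz$ equals
$\frac{(n+1)(n-2)}n\,e\otimes e$. Moreover,
\[
 (e\otimes y+y\otimes e)\wedge(e\otimes y+y\otimes e)
 =-2(e\otimes e)\wedge(y\otimes y)=-2(e\otimes e)\wedge(x\otimes x).
\]
By the choice of $\kappa$, it follows that $Z^{bc}x_bx_c=0$ for all $x$. As
$Z^{bc}=Z^{cb}$, this proves the claim.

\smallskip
\emph{Step 2: $z=\frac{n-2}4|Z|^2$.}
For $R=A_b\wedge A_c$ we have $\rho=-A_bA_c-A_cA_b$ and $s=-2G_{bc}$. The sums
of $|R|^2$, $|\rho|^2$ and $s^2$ over $b,c$ are $4(S^2-|G|^2)$, $5|G|^2-Q$ and
$4|G|^2$, respectively. By \eqref{eq:weylnorm},
\[
 \frac{n-2}4\sum_{b,c}|\Wy(A_b\wedge A_c)|^2
 =Q+(n-2)S^2-\frac{n^2+2n-5}{n-1}|G|^2.
\]
The remaining terms of $|Z|^2$ are linear combinations, with coefficients
depending only on $n$, of complete contractions of
$\Gz\otimes\sigma\otimes\sigma$ and of $\Gz\otimes\Gz$. Since $\Gz$ and
$\sigma$ are symmetric and trace-free, each such contraction is $0$ or $q$.
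Substituting $|G|^2=q+S^2/n$, we conclude that
\[
 \frac{n-2}4|Z|^2=Q+\frac{(n+1)(n^2-5n+5)}{n(n-1)}S^2-\mu q
\]
for a constant $\mu$ depending only on $n$. To find $\mu$, evaluate on a Calabi
cubic. By Step~1 and \eqref{eq:values},
\[
 \mu\,\frac{(n-1)(n+1)^2(n-2)^2}{n^3}
 =(n+1)c_n\Bigl(1+\frac{(n+2)(n^2-5n+5)}{n^2}\Bigr)
 =(n+1)c_n\frac{(n-2)(n^2-5)}{n^2}.
\]
So $\mu=\frac{(n+2)(n^2-5)}{(n+1)(n-2)}$, in agreement with \eqref{eq:z}.

\smallskip
\emph{Step 3: the contraction.}
For a family $R^{bc}$ of algebraic curvature tensors, set
$(R\cdot\sigma)_{ijl}=R^{bc}_{ijkl}\sigma_{kbc}$. Write $\equiv$ for equality
up to a term $v_i\delta_{jl}-v_j\delta_{il}$. By \eqref{eq:weyl},
\[
 (\Wy(R)\cdot\sigma)_{ijl}\equiv(R\cdot\sigma)_{ijl}
 -\frac1{n-2}\bigl(\sigma_{ibc}\rho^{bc}_{jl}-\sigma_{jbc}\rho^{bc}_{il}\bigr).
\]
For $R^{bc}=A_b\wedge A_c$ we have
\[
 (R\cdot\sigma)_{ijl}
 =2(\sigma_{bik}\sigma_{cjl}-\sigma_{bil}\sigma_{cjk})\sigma_{kbc}
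 =2[G,A_l]_{ij},\qquad
 \sigma_{ibc}\rho^{bc}_{jl}=-2\tr(A_iA_jA_l).
\]
The last expression is symmetric in $i,j$, so the Ricci terms cancel. For
$R^{bc}=\Gz\wedge E_{bc}$ we have
$\rho^{bc}=\delta_{bc}\Gz-\Gz E_{bc}-E_{bc}\Gz$, and
\[
 (R\cdot\sigma)_{ijl}=[G,A_l]_{ij},\qquad
 \sigma_{ibc}\rho^{bc}_{jl}=-(\Gz A_i+A_i\Gz)_{jl}.
\]
In this case $\sigma_{ibc}\rho^{bc}_{jl}-\sigma_{jbc}\rho^{bc}_{il}=[G,A_l]_{ij}$,
as one sees by diagonalizing $G$. Together these formulas give
\[
 Z\cdot\sigma\equiv\Bigl(2+\kappa\,\frac{n-3}{n-2}\Bigr)\Xi.
\]
Both sides have zero trace in $j,l$, so they are equal. In particular,
$2|\Xi|\le|Z\cdot\sigma|$.

Finally, apply Lemma~\ref{lem:weyl} to each $Z^{bc}$ with $v=A_be_c$, and note
that $\sum_{b,c}|A_be_c|^2=S$. The Cauchy--Schwarz inequality and Step~2 give
\[
 4|\Xi|^2\le\frac{n-3}{2(n-2)}\Bigl(\sum_{b,c}|Z^{bc}|\,|A_be_c|\Bigr)^2
 \le\frac{n-3}{2(n-2)}\,S|Z|^2=\frac{2(n-3)}{(n-2)^2}\,Sz.
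\]
The lemma follows because $4(n-2)^2-3(n-3)(n+1)=(n-5)^2\ge0$.
\end{proof}

\subsection{Proof of the algebraic estimate}

It remains to express $P$ through $u$ and $z$.

\begin{proof}[Proof of Proposition~\ref{prop:sextic}]
From \eqref{eq:u} and \eqref{eq:z} we obtain
\[
 (n-2)z-(n^2-5)u=(n^2-n-3)P.
\]
Indeed, the terms in $q$ cancel, the terms in $Q$ agree, and the terms in $S^2$
agree because $(n^2-4)(n^2-5n+5)+4(n-1)(n^2-5)=n^2(n^2-n-3)$. Equivalently,
\[
 P=\tau z-(1+\tau)u,\qquad \tau=\frac{n-2}{n^2-n-3}.
\]
For $n\ge3$ we have $\frac1{n+1}<\tau\le\frac1n$. Also $\lambda>1+\frac1n$,
since $n^2(n+4)>(n-1)(n+2)^2$. By \eqref{eq:split} and Lemmas~\ref{lem:trace}
and~\ref{lem:Z},
\[
 \Phi=D-(1+\tau)Su+\tau Sz-\tfrac32|\Xi|^2
 \ge\Bigl(1-\frac{1+\tau}\lambda\Bigr)D+\Bigl(\tau-\frac1{n+1}\Bigr)Sz\ge0.
\]

Suppose that $\Phi=0$ and $S>0$. Then $D=0$, and so $u\le0$ by
Lemma~\ref{lem:trace}. If $q$ were zero, we would have $\Xi=0$ and
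\[
 \frac\Phi S=P\ge P+u=\frac{(n+1)(n-2)^2}{n(n-1)(n+2)}S^2>0.
\]
Hence $q>0$, and the last assertion of Lemma~\ref{lem:trace} applies.
\end{proof}

\section{The equality case and the proof of the main theorem}\label{sec:rigidity}

Under the pinching hypothesis the cubic turns out to be parallel. We first
record that a parallel cubic determines the image, by the usual argument along
geodesics for parallel submanifolds (compare \cite{Strubing}). We then compute
the cubic of the model.

\begin{lemma}\label{lem:unique}
Consider two minimal Legendrian immersions of closed connected $n$-manifolds
into $\Sph^{2n+1}$, both with $\nabla\sigma=0$. Suppose that their cubics have
the same components in some pair of orthonormal frames. Then their images
differ by a unitary transformation.
\end{lemma}

\begin{proof}
After a unitary transformation, the unitary bases $F,e_1,\dots,e_n$ given by
the two frames coincide. Fix $v\in\R^n$. On each manifold, transport the frame
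parallel along the geodesic with initial velocity $v_ie_i$. The Gauss formula
in $\C^{n+1}$ reads
\[
 F'=v_ie_i,\qquad e_j'=v_i\sigma_{ijk}Je_k-v_jF,
\]
and the coefficients $\sigma_{ijk}$ are constant. The two immersions solve the
same initial value problem, so they map these geodesics to the same curve. By
the Hopf--Rinow theorem, such geodesics cover both manifolds.
\end{proof}

\begin{lemma}\label{lem:model}
The map $F_0$ is a minimal Legendrian immersion whose cubic is a Calabi cubic
at every point. Its image is embedded as described in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $v_2,\dots,v_n$ be a local orthonormal frame on $\Sph^{n-1}$. Then
$e_1=\partial_\theta F_0/\sqrt n$ and $e_\beta=(0,e^{-i\theta}v_\beta)$ form an
orthonormal tangent frame orthogonal to $JF_0$. We have
$\langle\partial_\theta^2F_0,J\partial_\theta F_0\rangle=n(n-1)$ and
$\partial_\theta e_\beta=-Je_\beta$. Also, the derivative of $e_\gamma$ along
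$e_\beta$ lies in $\{0\}\times e^{-i\theta}\R^n$, which is orthogonal to every
$Je_\delta$. Therefore
\[
 \sigma_{111}=\frac{n-1}{\sqrt n},\qquad
 \sigma_{1\beta\gamma}=-\frac{\delta_{\beta\gamma}}{\sqrt n},\qquad
 \sigma_{11\beta}=\sigma_{\beta\gamma\delta}=0.
\]
This is a Calabi cubic, and since it is trace-free, $F_0$ is minimal.

The equation $F_0(\theta,x)=F_0(\theta+\varphi,y)$ means that
$e^{in\varphi}=1$ and $y=e^{i\varphi}x$. As $x$ and $y$ are real,
$e^{i\varphi}=\pm1$, and the value $-1$ occurs exactly when $n$ is even. So
$F_0$ is an injective immersion of the stated compact manifold, hence an
embedding of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:integral} can be written as
\[
 \int_M\Bigl\{\Phi+\Bigl(1-\frac S{c_n}\Bigr)\bigl(3nq+(n+1)S^2\bigr)\Bigr\}\le0.
\]
Both summands are nonnegative, by Proposition~\ref{prop:sextic} and the
hypothesis $S\le c_n$, so both vanish identically. Since $M$ is connected,
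either $S\equiv0$ or $S\equiv c_n$.

If $S\equiv0$, Lemma~\ref{lem:unique} shows that $F(M)$ is unitarily congruent
to the real sphere $\Sph^n$. If $S\equiv c_n$, then $\Phi=0$ shows that
$\sigma$ is a Calabi cubic at every point. In that case $Q=(n+1)S$ by
\eqref{eq:values}, and \eqref{eq:simons} gives $\nabla\sigma=0$. By
Lemma~\ref{lem:model} the same reasoning applies to $F_0$, so
Lemma~\ref{lem:unique} shows that $F(M)$ is unitarily congruent to the image of
$F_0$.

In both cases $F$ is a local diffeomorphism from a closed manifold onto a
connected embedded $n$-manifold, and is therefore a finite covering. In the
first case it has one sheet, because $\Sph^n$ is simply connected.
\end{proof}

\end{document}
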